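\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Speed Classification for Complex Contagions\\
in Kleinberg's Small World Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-complex contagion infects a node once $k$ of its ties lead to infected
nodes. Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck determined how long it takes
to cover Kleinberg's small world network with exponent $\gamma$. The time is
polylogarithmic for $2\le\gamma<\gamma_c$, and at least polynomial for
$\gamma<2$ and for $\gamma>\gamma_c$. The critical value $\gamma_c$ depends on
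$k$ and on whether multi-edges are allowed.

We give a short, self-contained proof that handles all $k$ and both versions of
the model together. The main new step is in the lower bound for
$\gamma>\gamma_c$, where we count every long tie as if it led to an infected
node. The resulting process moves only along short ties, and without seeds it
halts within $k$ rounds. This removes the need to trace the history of the
contagion.
\end{abstract}

\section{Introduction}

One contact can pass on a rumor, but a costly change of behavior often needs
encouragement from several. Centola and Macy~\cite{CM} called contagions of the
second kind \emph{complex}. They observed that the random shortcuts which make
a social network a small world may do little to speed such contagions up.

Kleinberg's model~\cite{K} is a natural place to study this. It adds random
weak ties to a grid, with a tie of length $r$ weighted by $r^{-\gamma}$. In a
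$k$-complex contagion, a node needs $k$ infected contacts to become infected.
The question is for which $\gamma$ a few seeds infect all $n$ nodes quickly.

\paragraph{Prior Work}
Ghasemiesfeh, Ebrahimi and Gao~\cite{GEG} showed that the time is
polylogarithmic at $\gamma=2$ and polynomial at $\gamma=0$. Ebrahimi, Gao,
Ghasemiesfeh and Schoenebeck~\cite{EGGS} then classified every $\gamma$ but
one. They did so in two models: $K^W$, where weak ties are drawn without
replacement, and $K^I$, where they are drawn independently. The fast range is
$[2,\alpha_k)$ in the first and $[2,\beta_k)$ in the second, where
\[
\alpha_k=\frac{2(k^2+k+2)}{k(k+1)},\qquad \beta_k=\frac{2(k+1)}{k}.
\]
Their proof consists of three upper bounds and three lower bounds. The hardest
is the lower bound for $\gamma>\alpha_k$. It records who infected whom in an
acyclic graph, extracts a connected set of at most $k^2-k+1$ nodes with many
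long ties by an induction and a case analysis, and counts such sets using a
bound on the maximum degree. We know of no later simplification.

\subsection{Our Results}

We give a simpler proof of this classification. Let $s$ be the least number of
distinct nodes that can infect another node, so that $s=k$ in $K^W$ and $s=1$
in $K^I$. Put
\begin{equation}\label{eq:q}
q=\sum_{i=1}^{s}(k-i+1),\qquad \gamma_c=2+\frac2q .
\end{equation}
Then $q=\binom{k+1}{2}$ and $\gamma_c=\alpha_k$ in $K^W$, while $q=k$ and
$\gamma_c=\beta_k$ in $K^I$. Let $T$ be the number of rounds needed to infect
every node, with $T=\infty$ if this never happens.

\begin{theorem}[\cite{EGGS}]\label{thm:main}
Let each node draw $m$ weak ties, where $2\le k\le m$, and fix a finite seed
set. The following hold in both models.
\begin{enumerate}
\item[(a)] If $2\le\gamma<\gamma_c$ and the seed set is viable, then for every
$d>0$ we have $T\le\log^{O(1)}n$ with probability at least $1-n^{-d}$.
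\item[(b)] If $0\le\gamma<2$ or $\gamma>\gamma_c$, then for some $\delta>0$ we
have $T>n^{\delta}$ with probability $1-O(n^{-\delta})$.
\end{enumerate}
\end{theorem}

\emph{Viable} means that the seeds would spread over the plane using strong
ties alone. This is not listed as a hypothesis in~\cite{EGGS}, but it is used
in the base case of the recursion there, and (a) is false without it
(Appendix~\ref{app:seeds}). We also recover or improve the explicit exponents
derived in~\cite{EGGS} (Section~\ref{sec:two} and
Appendix~\ref{app:exponents}). Like that paper, we leave $\gamma=\gamma_c$
open.

There is one argument for each range of $\gamma$.
\begin{itemize}
\item For $2\le\gamma<\gamma_c$, we measure the time one translate of the seed
set needs to infect another. One inequality for this time serves both models
and includes $\gamma=2$.
\item For $\gamma<2$, we show that no node has $k$ weak ties into a ball around
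the seeds. The symmetry of the tie distribution reduces this to one line.
\item For $\gamma>\gamma_c$, we compare the contagion with a process that has
no seeds but treats all long ties as infected. This replaces both lower bounds
of~\cite{EGGS} for large $\gamma$. It uses no infection graph, case analysis or
count of connected sets.
\end{itemize}

Several ingredients are borrowed. The sum in~\eqref{eq:q} and its role in both
directions, the patterns of ties that create new seeds, and the criterion used
for $\gamma<2$ all come from~\cite{EGGS}. The recursion over scales appears
there too. It goes back to work on long-range percolation by Benjamini and
Berger~\cite{BB} and by Coppersmith, Gamarnik and Sviridenko~\cite{CGS}, and we
follow the arrangement of~\cite{CGS}. Doubling the radius at $\gamma=2$ is the
approach of~\cite{GEG}. No result of these papers is used without proof.

\paragraph{Organization of This Paper}
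Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:upper}
and~\ref{sec:lower} prove parts (a) and (b) of Theorem~\ref{thm:main}, and
Section~\ref{sec:related} discusses related work. The appendices compare our
statements with those of~\cite{EGGS} and are not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

The nodes form an $N\times N$ torus, with $n=N^2$ large. We write $|uv|$ for
Manhattan distance and $B(x,r)$ for the ball of radius $r$ about $x$. At most
$4j$ nodes lie at distance $j\ge1$ from a given node, and
$|B(x,r)|=\Theta(r^2)$ for $1\le r\le N$. The diameter is $N-1$ or $N$.

Ties are directed. Each node $u$ has a \defn{strong tie} to every other node
within distance $\rho=\lceil\sqrt m\rceil$. Independently of the other nodes,
it also draws $m$ \defn{weak ties} from the distribution
\[
\pi(u,v)=\lambda|uv|^{-\gamma}\quad(v\ne u),\qquad
\lambda=\begin{cases}
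\Theta(N^{\gamma-2})&\text{if }\gamma<2,\\
\Theta(1/\log n)&\text{if }\gamma=2,\\
\Theta(1)&\text{if }\gamma>2.
\end{cases}
\]
We set $\pi(u,u)=0$ and $\pi(u,D)=\sum_{v\in D}\pi(u,v)$. In $K^I$ the draws
are independent, and parallel ties count separately. In $K^W$ they are made in
turn without replacement, and there are no parallel ties: a weak tie that
duplicates a strong one adds nothing.

\begin{definition}
In a \defn{$k$-complex contagion} with seed set $\I$, the nodes of $\I$ are
infected at time $0$. In each round, every node with at least $k$ ties to
infected nodes becomes infected, and it stays infected.
\end{definition}

The seed set is a fixed finite subset of $\Z^2$ containing the origin, which we
project to the torus. It is \defn{viable} if the contagion it starts on $\Z^2$,
with strong ties only, eventually reaches every node. This forces $|\I|\ge k$.
Implicit constants may depend on $k,m,\gamma,\I$ and $d$.

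We use two elementary facts about the draws.
\begin{enumerate}
\item[(F1)] Given the draws made so far, the next draw of $u$ is $v$ with
probability $O(\pi(u,v))$. The probability is at least $\pi(u,v)$ if $u$ has
not yet drawn $v$, and in $K^I$ always.
\item[(F2)] If at most $M$ draws are revealed adaptively, and each has some
property with conditional probability at most $p$, then at least $j$ of them
have it with probability at most $\binom Mj p^j$.
\end{enumerate}
Fact (F1) is immediate in $K^I$. In $K^W$, the earlier draws remove fewer than
$m$ nodes, each of weight $|uv|^{-\gamma}\le1$. They leave weight $\Omega(1)$,
since $u$ has more than $m$ strong neighbors. So the total weight drops by at
most a constant factor. Fact (F2) is a union bound over the positions of the
$j$ draws.

\section{Upper Bounds}\label{sec:upper}

In this section $\I$ is viable and $d>0$ is fixed.

\begin{theorem}\label{thm:upper}
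Let $2\le\gamma<\gamma_c$. With probability at least $1-n^{-d}$, the time $T$
is polylogarithmic in $n$. For $\gamma>2$ the bound is $O(\log^\alpha n)$,
where
\[
\alpha=\frac1{q(\gamma_c-\gamma)}+\frac1{\log_2(\gamma_c/\gamma)} .
\]
\end{theorem}

Call a translate $\I+x$ a \defn{copy}. Let $T(x,y)$ be the number of rounds
that a contagion started from $\I+x$ needs to infect all of $\I+y$, and let
\[
F(r)=\max_{|xy|\le r}T(x,y).
\]
A contagion started from $\I+x$ infects $B(x,r)$ within $F(r)$ rounds, so
$T\le F(N)$. Extra seeds never slow a contagion, so $T(\cdot,\cdot)$ obeys the
triangle inequality. Viability gives $F(1)=O(1)$, and hence $F(r)=O(r)$
whatever the weak ties are.

Fix an ordering $u_1,u_2,\dots$ of $\I$, and use it in every copy. Let
$\sigma_i$ be the number of strong ties from $u_i$ to its predecessors
$u_1,\dots,u_{i-1}$. Define the constant $Q=\sum_i\max(k-\sigma_i,0)$.

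\begin{lemma}\label{lem:bridge}
There is a constant $C$ with the following property. If
$C\le a,b\le\min(R,N)$ and
\begin{equation}\label{eq:bridge}
\lambda^Q\,b^2\,(a^2R^{-\gamma})^q\ \ge\ C\log n,
\end{equation}
then $F(R)\le F(a)+F(b)+|\I|$ with probability at least $1-n^{-d-1}$.
\end{lemma}

\begin{proof}
Fix $x,y$ with $|xy|\le R$. Call a copy \defn{wired} if each of its nodes $u_i$
has at least $k$ ties into $B(x,a)\cup\{u_1,\dots,u_{i-1}\}$. Suppose that
$\I+z$ is wired for some $z\in B(y,b)$. A contagion from $\I+x$ infects
$B(x,a)$ within $F(a)$ rounds, then $\I+z$ within $|\I|$ more, and then $\I+y$
within $F(b)$ more. So it suffices to find such a copy.

To wire a given copy, we prescribe the first $\max(k-\sigma_i,0)$ draws of each
$u_i$.
\begin{itemize}
\item If $i\le s$, then $i-1-\sigma_i$ draws go to the predecessors that are
not strong neighbors of $u_i$. The other $k-i+1$ go to distinct nodes of
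$B(x,a)$ that are outside the copy and are not strong neighbors of $u_i$.
\item If $i>s$, all the draws go to predecessors. In $K^I$ they can all go to
$u_1$. In $K^W$ there are at least $k-\sigma_i$ predecessors that are not
strong neighbors of $u_i$.
\end{itemize}
This prescribes $Q$ draws, of which exactly $q$ leave the copy. By (F1), a draw
inside the copy succeeds with conditional probability $\Omega(\lambda)$. A draw
that leaves it has $\Omega(a^2)$ acceptable targets, all within distance
$O(R)$, so it succeeds with conditional probability
$\Omega(\lambda a^2R^{-\gamma})$. The copy is therefore wired with probability
$\Omega(\lambda^Q(a^2R^{-\gamma})^q)$.

There are $\Omega(b^2)$ disjoint copies $\I+z$ with $z\in B(y,b)$, and they are
wired independently. By~\eqref{eq:bridge}, none is wired with probability at
most $e^{-\Omega(C\log n)}$, which is at most $n^{-d-3}$ for large $C$. A union
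bound over $x$ and $y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\theta=\gamma_c/\gamma>1$. Define $\ell$ and the radii $r_j$ by
\[
\lambda^Q\ell^{\,q(\gamma_c-\gamma)}=C\log n,\qquad r_j=\ell\cdot2^{\theta^j}.
\]
Let $J$ be the first index with $r_J\ge N$, so that
$J\le1+\log_\theta\log_2N$. For each $j<J$, apply Lemma~\ref{lem:bridge} with
$a=b=r_j$ and $R=r_{j+1}$. Since $2+2q=q\gamma_c$, the left side
of~\eqref{eq:bridge} is
$\lambda^Q(r_j^{\gamma_c}/r_{j+1}^{\gamma})^q=C\log n$, as required. Thus, with
probability at least $1-n^{-d}$, we have $F(r_{j+1})\le2F(r_j)+|\I|$ for all
$j<J$. Then
\[
T\le F(r_J)\le2^J\bigl(F(r_0)+|\I|\bigr)
=O\bigl(\ell\,(\log n)^{1/\log_2\theta}\bigr).
\]
Finally, $\ell$ is polylogarithmic, and for $\gamma>2$ it is
$O\bigl((\log n)^{1/(q(\gamma_c-\gamma))}\bigr)$.
\end{proof}

\subsection{When $\gamma=2$}\label{sec:two}

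Theorem~\ref{thm:upper} already covers this case. A different choice of radii
gives the exponent stated in~\cite[Theorem~6]{EGGS}.

\begin{theorem}\label{thm:two}
If $\gamma=2$, then $T=O(\log^{(Q+3)/2}n)$ with probability at least
$1-n^{-d}$.
\end{theorem}

\begin{proof}
Let $b=2^q(C\lambda^{-Q}\log n)^{1/2}=O(\log^{(Q+1)/2}n)$. For each
$a=b,2b,4b,\dots$ below $N$, Lemma~\ref{lem:bridge} with $R=2a$ gives
$F(2a)\le F(a)+O(b)$. There are $O(\log n)$ such steps, so $T=O(b\log n)$.
\end{proof}

The argument in~\cite{EGGS} takes the seed cluster to be a $k$-clique of strong
ties. In that case $\sigma_i=i-1$ and $Q=\binom{k+1}2$, and we obtain the same
exponent $k(k+1)/4+3/2$.

\section{Lower Bounds}\label{sec:lower}

There are two obstacles to fast spreading. For small $\gamma$, weak ties are
too dispersed to start an infection near the seeds or anywhere else. For large
$\gamma$, long ties are too rare to start a growing infection far away. In this
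section $\I$ need not be viable, and $t$ is any positive integer.

\begin{theorem}\label{thm:small}
If $0\le\gamma<2$, then
$\Pr[T\le t]=O\bigl(t^2\,(t/N)^{(k-1)(2-\gamma)}\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:large}
If $\gamma>\gamma_c$, then
$\Pr[T\le t]=O\bigl(N^2\,(t/N)^{q(\gamma-2)}\bigr)$.
\end{theorem}

Each bound is a power of $t$ times a negative power of $N$; in the second,
$q(\gamma-2)>2$ is exactly the condition $\gamma>\gamma_c$. Taking
$t=\lceil n^\delta\rceil$ with $\delta$ small proves
Theorem~\ref{thm:main}(b).

\subsection{Proof of Theorem~\ref{thm:small}}

Let $D=B(0,r)$, where $r=\rho t+\max_{u\in\I}|0u|=\Theta(t)$. We may assume
that $D$ is not the whole torus, since otherwise the bound is trivial.

Suppose that no node has $k$ weak ties into $D$. While the infection lies in
$D$, every newly infected node must then have a strong tie to an infected node.
So the infection advances by at most $\rho$ per round, it still lies in $D$
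after $t$ rounds, and $T>t$. By (F1) and (F2), it follows that
\begin{equation}\label{eq:small}
\Pr[T\le t]=O\Bigl(\sum_u\pi(u,D)^k\Bigr).
\end{equation}
For every $u$, splitting $D$ at distance $r$ from $u$ gives
\begin{equation}\label{eq:max}
\pi(u,D)\le\lambda\sum_{j\le r}4j^{1-\gamma}+\lambda|D|r^{-\gamma}
=O(\lambda r^{2-\gamma})=O\bigl((t/N)^{2-\gamma}\bigr).
\end{equation}
Since $\pi$ is symmetric, $\sum_u\pi(u,D)=|D|=O(t^2)$. Hence the sum
in~\eqref{eq:small} is at most
$|D|\max_u\pi(u,D)^{k-1}=O\bigl(t^2(t/N)^{(k-1)(2-\gamma)}\bigr)$. \qed

\subsection{Proof of Theorem~\ref{thm:large}}

Call a tie \defn{long} if its length exceeds $L=N/(2t)$. We may assume that
$L\ge\rho$, since otherwise the bound is trivial. Then only weak ties can be
long.

\begin{definition}
The \defn{free process} starts with no infected nodes. In each round it infects
every node that has at least $k$ ties which are long or lead to infected nodes.
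\end{definition}

Let $h(v,u)$ be the least number of ties on a directed path from $v$ to $u$.
Call the network \defn{sparse} if, for every $v$, the nodes $u$ with
$h(v,u)\le2s$ have fewer than $q$ long ties in total.

\begin{lemma}\label{lem:free}
In a sparse network, among any $s$ consecutive nodes of a row there is one that
the free process never infects.
\end{lemma}

\begin{proof}
Let $\tau(u)\in\{1,2,\dots,\infty\}$ be the round in which the free process
infects $u$. For a node $v$, let
\[
U(v)=\{u:\ h(v,u)+\tau(u)\le2s\}.
\]
If a member of $U(v)$ has a tie to a node infected before it, then that node is
also in $U(v)$. List the members in order of $\tau$. For $i\le s$, the $i$th
member has at most $i-1$ ties to nodes infected before it: in $K^W$ because
there are no parallel ties, and in $K^I$ because $i=1$. It therefore has at
least $k-i+1$ long ties. So $s$ members would have at least $q$ long ties
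between them, and sparseness gives
\[
|U(v)|<s\qquad\text{for every }v .
\]

A node infected in round $j\ge2$ has a tie to a node infected in round $j-1$.
So a node $v$ with $\tau(v)=s$ would begin a path of $s$ nodes, with times
$s,s-1,\dots,1$, that lies in $U(v)$. Hence no node is infected in round $s$,
and none is infected later. If $s$ consecutive nodes of a row were all
infected, they would thus all lie in $U(v)$, where $v$ is the first of them.
This is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $v$, and reveal the draws of all nodes $u$ with $h(v,u)\le2s$ by
breadth-first search. Out-degrees are bounded, so only $O(1)$ draws are
revealed. By (F1), each is long with conditional probability
$O(\sum_{j>L}j^{1-\gamma})=O(L^{2-\gamma})$. By (F2) and a union bound over
$v$, the network is sparse except with probability $O(N^2L^{-q(\gamma-2)})$,
which is the claimed bound.

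It remains to show that $T>t$ in a sparse network. By Lemma~\ref{lem:free},
some node $w$ at distance more than $N/2=tL$ from $\I$ is never infected by the
free process. We claim that if the contagion infects a node $u$ within $j$
rounds, and $u$ is farther than $jL$ from $\I$, then the free process also
infects $u$. This is vacuous for $j=0$. For $j\ge1$, the node $u$ has $k$ ties
to nodes infected within $j-1$ rounds. Each of these ties is long or leads to a
node farther than $(j-1)L$ from $\I$, so the claim follows by induction. Taking
$j=t$, we see that $w$ is uninfected after $t$ rounds.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Simple contagions.}
For $k=1$ the spreading time is governed by the diameter. This was studied by
Nguyen and Martel~\cite{NM} for Kleinberg's model and in~\cite{BB,CGS} for
long-range percolation. In the latter model, Biskup~\cite{B} found the exact
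polylogarithmic exponent, which has the same form as the second term in
Theorem~\ref{thm:upper}.

\paragraph{Growth on the grid.}
Without weak ties, a $k$-complex contagion is a threshold growth model. Gravner
and Griffeath~\cite{GG} study which finite seeds grow in such models and how
fast. Viability is a notion of this kind.

\paragraph{Variants of the model.}
Chen, Li, Sun and Zhang~\cite{CLSZ} prove that decentralized routing of a
complex contagion takes polynomial time for every $\gamma$. Gao, Schoenebeck
and Yu~\cite{GSY} give each node its own exponent. Eckles, Mossel, Rahimian and
Sen~\cite{EMRS} show that long ties speed up threshold contagions once adoption
is noisy.

\appendix

\section{Viable Seed Sets}\label{app:seeds}

In~\cite{EGGS} the seed set is a \emph{$k$-seed cluster}, meaning $k$ nodes
that are connected in the grid. The proof of Lemma~2 there assumes that such a
cluster fills any square containing it through strong ties, which implies
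viability.

If $k\le\rho$, and in particular if $k=2$, every $k$-seed cluster is a viable
clique. Indeed, each node of a unit translate is within distance $k$ of all the
seeds, so the translate is infected in one round.

For larger $k$ the assumption can fail, and the upper bound fails with it. Take
$k=m=4$, so that $\rho=2$, and let $\I$ be four consecutive nodes of a row. No
other node has more than three strong ties to $\I$. For $u\notin\I$, the
probability that all draws of $u$ miss $\I$ is $1-O(\pi(u,\I))$. It is also
$\Omega(1)$, because $u$ has at least nine strong neighbors outside $\I$. It is
therefore at least $e^{-O(\pi(u,\I))}$. Since $\sum_u\pi(u,\I)=4$, with
probability $\Omega(1)$ no such node has a weak tie to $\I$, and the contagion
never moves.

Viable sets do exist for all $k\le m$, by a standard argument
(compare~\cite{GG}). Of the $2\rho(\rho+1)$ strong neighbors of the origin, at
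most $2\rho$ lie on any line through it. So each open half-plane bounded by
such a line contains at least $\rho^2\ge k$ of them. By compactness there is
$c>0$ such that, for every unit vector $e$, at least $k$ of these neighbors $v$
satisfy $\langle v,e\rangle\le-c$. Every node of Euclidean norm greater than
$\rho^2/(2c)$ then has $k$ strong neighbors of smaller norm. By induction on
the norm, the disc of that radius is viable.

\section{Comparison of Exponents}\label{app:exponents}

\paragraph{The range $2<\gamma<\gamma_c$.}
Theorems~1 and~4 of~\cite{EGGS} give the exponent $c/2+1/\log_2(1/\eta)$, where
$\eta=1-\delta$ in their notation and
\[
\frac{\gamma}{\gamma_c}<\eta<1,\qquad c\ge\frac{\eta}{(q+1)\eta-q\gamma/2}.
\]
(Their Theorem~1 prints a plus sign in the last denominator, but its proof
derives the minus sign.) Here $c/2\ge1/(q(\gamma_c-\gamma/\eta))$, so both
terms exceed the corresponding terms of Theorem~\ref{thm:upper}.

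\paragraph{The range $\gamma>\gamma_c$.}
For $t=\lceil n^\eps\rceil$, Theorem~\ref{thm:large} gives failure probability
$O(n^{1-q(\gamma-2)(1/2-\eps)})$. Theorem~9 of~\cite{EGGS} gives $O(n^\zeta)$
for $\zeta>1+q(1-\gamma(1/2-\eps))$, and this threshold exceeds our exponent by
$2q\eps$. Theorem~8 of~\cite{EGGS} also follows, since $\alpha_k\le\beta_k$.

\paragraph{The range $\gamma<2$.}
To obtain the exponents behind Theorem~7 of~\cite{EGGS}, evaluate the sum
in~\eqref{eq:small} more carefully. Use~\eqref{eq:max} for the $O(r^2)$ nodes
of $B(0,2r)$, and use $\pi(u,D)=O(\lambda r^2|0u|^{-\gamma})$ for the others.
For $t=\lceil n^\delta\rceil$ with $0<\delta<1/2$, this gives
\[
\Pr[T\le t]
=O\Bigl(\lambda^kr^{2k}\Bigl(r^{2-k\gamma}+\sum_{2r<j\le N}j^{1-k\gamma}\Bigr)\Bigr)
=O\Bigl(\bigl(n^{2\delta-k(2-\gamma)(1/2-\delta)}+n^{1-k+2k\delta}\bigr)\log n\Bigr).
\]
For $0<\eps<1$, the right side is $O(n^{\eps-1})$ whenever
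\[
\delta<\min\Bigl(\frac{k-2+\eps}{2k},\ \frac{k-k\gamma/2-1+\eps}{2+2k-k\gamma}\Bigr).
\]
This is the range given by the estimates of $Z_1$ and $Z_2$ in~\cite{EGGS}. The
statement of Theorem~7 there misprints $k\gamma/2$ as $\gamma/2$ and
$n^{\eps-1}$ as $n^{1-\eps}$.

\end{document}
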